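# The critical curve of the stretched lattice near $p=1/2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delete each row and each column of edges of the square lattice independently with probability $\rho$, and let $p_c(\rho)$ be the bond percolation threshold of what remains. Hoffman proved that $p_c(\rho)<1$, and Hilário, Sá, Sanchis and Teixeira found an explicit region where percolation occurs. We prove that $c\rho\le p_c(\rho)-1/2\le C\rho^2/\pi_4(1/\rho)$, where $\pi_4$ is the critical four-arm probability. In particular, the critical curve approaches $1/2$ at a polynomial rate. When each deleted line adds only a small length $a$ to the edges that cross it, we show that the shift of the threshold has order exactly $a\rho$.

## 1 Introduction

Bond percolation on $\mathbb Z^2$ has threshold $1/2$. We ask how far this threshold moves when the lattice is damaged along a sparse random family of lines.

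The model is due to Jonasson, Mossel and Peres [JMP]. Each vertical and each horizontal line of $\mathbb Z^2$ loses all its edges with probability $\rho$, independently. Each remaining edge is then open with probability $p$. Write $p_c(\rho)$ for the critical value of $p$.

Hoffman [H] proved that the phase transition is non-trivial. The main theorem of Hilário, Sá, Sanchis and Teixeira [HSST] makes this explicit: there is percolation if $\rho\le10^{-96}$ and $p\ge(1-10^{-60})^{1/4}$. They also point out that a block argument gives $p_c(\rho)\to1/2$ as $\rho\to0$; see also [LSV]. In the other direction, the theorem on brochette percolation [DHKS] gives $p_c(\rho)>1/2$ by duality. To our knowledge, no rate has been given on either side.

Let $\pi_4(n)$ be the critical probability of four alternating arms from the origin to distance $n$.

**Theorem 1.1.** *There are $c,C\in(0,\infty)$ such that, for every $\rho\in(0,1/2]$,*
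$$\frac12+c\rho\ \le\ p_c(\rho)\ \le\ \frac12+C\,\frac{\rho^2}{\pi_4(1/\rho)}.$$

**Remark 1.2.**

a) In terms of the correlation length $L(p)$ of homogeneous percolation, the upper bound says that every $p>1/2$ percolates as soon as $\rho\le c/L(p)$.

b) The four-arm exponent is at most $4/3$ [DMT, Section 6.4], so $p_c(\rho)-1/2\le\rho^{2/3-o(1)}$. The value $5/4$ would give $\rho^{3/4-o(1)}$. This value is known on the triangular lattice [SW], and conformal invariance on $\mathbb Z^2$ has been announced in [O]. We do not use conformal invariance.

Our second result concerns the same model with a tunable amount of stretching. A run of $k$ deleted lines turns the edges crossing it into edges of length $1+k$, which are open with probability $p^{1+k}$. Give these edges length $1+ak$ instead, and call the threshold $p_c(\rho,a)$.

**Theorem 1.3.** *There are $a_0,c,C\in(0,\infty)$ such that, for all $a\in(0,a_0]$ and $\rho\in(0,1/2]$,*
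$$c\,a\rho\ \le\ p_c(\rho,a)-\frac12\ \le\ C\,a\rho .$$

**Remark 1.4.**

a) The two bounds in Theorem 1.1 do not match. Theorem 1.3 suggests that the lower one is sharp, but we have not been able to prove the linear upper bound for $a=1$; see Section 8.

b) The proof of the lower bound also quantifies [DHKS]. If a density $\rho\le 1/2$ of columns is reinforced to $1/2+\varepsilon$, all other edges may be lowered to $1/2-c\varepsilon\rho$ without destroying percolation.

**Related works.** Comparisons of a block process with a stretched or layered lattice appear in [DHKS], [HSST, Section 8.1] and [BSSS]. Proposition 3.2 is a version of this idea with constants that do not depend on the block size. The stability of arm probabilities near criticality is due to Kesten [K], and our proof of Lemma 5.1 adapts an induction of Garban, Pete and Schramm [GPS]. Schramm and Smirnov [SS] used the fact that a line carries few pivotal edges in order to resample it. Here that fact lets us change the parameters on many lines by an amount far outside the near-critical window.

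**Overview of the proofs.** Hoffman's theorem is used as a black box. It reduces each bound to two estimates at one scale: typical blocks are crossed with high probability, and the cost of crossing the other blocks has a light tail.

For the upper bound in Theorem 1.1, a typical block has no deleted line. We show that each deleted column costs at most a constant factor, whatever the scale and the positions of the other columns.

For Theorem 1.3, a typical block meets many stretched lines. Since $\sum_r\pi_4(r)<\infty$, weak lines increase four-arm probabilities by at most a constant factor. Russo's formula then shows that their effect is at most proportional to their density. For the lower bounds we pass to the dual model and replace the random columns by their mean, one at a time, as in Lindeberg's method.

**Organization of the paper.** Section 2 fixes notation and lists the results we quote. Section 3 treats the environment and the reduction to Hoffman's theorem. Section 4 proves the upper bound in Theorem 1.1, and Sections 5 and 6 prove the one in Theorem 1.3. Both lower bounds are proved in Section 7.

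## 2 The model, notation and classical estimates

Let $(\xi^x_t)_{t\in\mathbb Z}$ and $(\xi^y_t)_{t\in\mathbb Z}$ be independent variables with $\mathbb P(\xi\ge k)=\rho^k$ for $k=0,1,\dots$. Given them, edges are independent. The edge $\{(s,t),(s+1,t)\}$ is open with probability $p^{1+a\xi^x_s}$, and $\{(s,t),(s,t+1)\}$ is open with probability $p^{1+a\xi^y_t}$. We write $\xi_e$ for the variable attached to the edge $e$.

Let $p_c(\rho,a)$ be the infimum of the $p$ for which an infinite cluster exists with positive probability. It is non-decreasing in both variables, and $p_c(\rho)=p_c(\rho,1)$.

For $\mathbf p=(p_e)$, let $P_{\mathbf p}$ be the corresponding product measure, written $P_p$ if $\mathbf p\equiv p$. Intervals consist of integers, rectangles are induced subgraphs, and their sizes count vertices. For a rectangle $Q$, let $\mathcal C(Q)$ be the event that an open path in $Q$ joins its two short sides. The constants $c,C$ are universal, and $K_\lambda$ depends only on $\lambda$. All may change from line to line.

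We use the sup norm and write $\Lambda_r(z)=z+[-r,r]^2$. Let $A(z;r,R)$ be the event that two distinct open clusters of the annulus $\{r\le|v-z|\le R\}$ join its two boundaries. This is the alternating four-arm event. Radii are rounded down, and the event is the whole space if $R\le r$. Put
$$\pi_4(r,R)=P_{1/2}(A(0;r,R)),\qquad \pi_4(R)=\pi_4(1,R),\qquad \tau(R)=R^2\pi_4(R).$$
Let $\pi^+(r,R)$ be the $P_{1/2}$-probability of an open path joining the two boundaries of the annulus within a half-plane bounded by a coordinate axis.

Besides Harris's inequality and Russo's formula, we use the following facts.

**(F1)** (RSW, see [G].) At $p=1/2$, rectangles of bounded aspect ratio are crossed with probability bounded below. Let $c_0>0$ be such a bound for $8m\times m/2$ rectangles.

**(F2)** ([K], [N], and Garban's appendix to [SS].) There is $\gamma\in(0,1/2)$ such that, for $1\le r\le s\le R$,
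$$\pi_4(r,R)\asymp\pi_4(r,s)\pi_4(s,R),\qquad c(r/R)^{2-\gamma}\le\pi_4(r,R)\le C(r/R)^{1+2\gamma}.$$
In particular, $c(R/r)^\gamma\le\tau(R)/\tau(r)\le CR/r$.

**(F3)** ([K], [N].) For every $\eta>0$ there is $\lambda$ such that, if $(p-\frac12)\tau(n)\ge\lambda$, then an $8n\times n/2$ rectangle is crossed with $P_p$-probability at least $1-\eta$. This combines Kesten's relation $(p-\frac12)\tau(L(p))\asymp1$ with the crossing estimates above the scale $L(p)$.

**(F4)** ([N], [DMT].) We have $\pi^+(r,R)\asymp\pi^+(r,s)\pi^+(s,R)$, and the analogous probability for a dual path is comparable to $\pi^+(r,R)$. For $10\le r\le R$, with probability at least $cr/R$ the upper half-annulus has an open crossing with a dual crossing to its right.

**(F5)** ([H], [HSST, Theorem 1.1].) There are $\rho_*,p_*\in(0,1)$ for which the model with $a=1$ has an infinite cluster with positive probability.

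Block sizes, denoted by $n$ or $m$, are powers of two and at least $16$.

## 3 Environment and a one-step renormalization

Given $\delta\in(0,1/2)$, call an interval $I$ *heavy* if
$$\sum_{t\in I}a\xi_t>\delta|I|^\gamma+5a\rho|I|.$$

**Lemma 3.1.** *Let $\rho\le1/2$ and let $I$ be an interval.*

*a) For every integer $k\ge1$, $\mathbb P(\sum_{t\in I}\xi_t\ge k)\le(\rho|I|)^k$.*

*b) Given $\delta,\lambda,M$, the following holds for all small enough $a$. If $a\rho\,\tau(n)\le\lambda$, then*
$$\mathbb P(I\text{ is heavy})\le\rho^{\gamma\delta/(5a)}\le n^{-M}.$$

*Proof.* Put $r=|I|$. There are at most $r^k$ ways to write $k=\sum_{t\in I}k_t$ with integers $k_t\ge 0$. For each of them, $\mathbb P(\xi_t\ge k_t\text{ for all }t)=\rho^k$. This proves a).

If $r\le\rho^{-1/2}$, part a) bounds the probability that $I$ is heavy by $\rho^{\delta/(2a)}$. Otherwise $r^\gamma\ge\frac\gamma2\log(1/\rho)$. Since $\mathbb E(3/2)^\xi\le1+2\rho$, the probability is then at most
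$$e^{2\rho r}(2/3)^{\delta r^\gamma/a+5\rho r}\le(2/3)^{\delta r^\gamma/a}\le\rho^{\gamma\delta/(5a)}.$$
Finally, (F2) gives $n^\gamma\le(a\rho)^{-2}$ for small $a$. Since $\rho\le1/2$, we also have $\rho^{\gamma\delta/(5a)}\le(a\rho)^{2M/\gamma}$ for small $a$. ∎

Pave $\mathbb Z$ by the blocks $I_i=[3ni,3n(i+1))$. Split each into three consecutive *thirds* $I_i^-,I_i^0,I_i^+$ of size $n$.

**Proposition 3.2.** *There is a universal $\varepsilon_*\in(0,1/4)$ with the following property. Let $\mathbf p$ be a random vector of edge parameters. On the same probability space, let $h^x,h^y$ be two independent i.i.d. sequences of non-negative integer labels, with $\mathbb P(h\ge k)\le\varepsilon_*^k$ for all $k$. Call an index good if its label is zero.*

*Suppose that, almost surely,*
$$P_{\mathbf p}\Big(\mathcal C\big((I_i\cup\dots\cup I_{i'})\times J\big)\Big)\ge(1-\varepsilon_*)\exp\Big(-\sum_{l=i}^{i'}h^x_l\Big)\tag{3.1}$$
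*whenever $i\le i'$ are equal or consecutive good indices of $h^x$, and $J$ is a third of a block $I_j$ with $h^y_j=0$. Suppose the same with the axes exchanged. Then an infinite cluster exists with positive probability.*

*Proof.* Condition on $h^x_0=h^y_0=0$. The pairs of good indices form a copy $\mathbb L$ of the square lattice. For an edge $f$ of $\mathbb L$ from $(i,j)$ to $(i',j)$, with $i<i'$, put
$$R_f=[\min I_i^+,\max I_{i'}^-]\times I_j^0,\qquad S_f=\sum_{l=i}^{i'}h^x_l.$$
Treat vertical edges symmetrically. The rectangles $R_f$ are pairwise disjoint, and they avoid the central squares $I_i^0\times I_j^0$ of the vertices of $\mathbb L$.

For a vertex $u=(i,j)$, let $V_u$ be the event that the six rectangles $I_i\times I_j^*$ and $I_i^*\times I_j$, with $*\in\{-,0,+\}$, are all crossed. It has probability at least $1-6\varepsilon_*$.

Fix $\mathbf p$ and the labels. By Harris's inequality, the law in $R_f$ conditioned on $\mathcal C(R_f)$ dominates the unconditioned law. We can therefore couple two configurations $\omega,\omega'$ of law $P_{\mathbf p}$ so that:

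- $\omega'$ is independent of the family of events $\{\omega\in\mathcal C(R_f)\}$;
- $\omega=\omega'$ outside the rectangles $R_f$;
- $\omega\ge\omega'$ in $R_f$ whenever $\omega\in\mathcal C(R_f)$.

Declare $u$ open if $\omega'\in V_u$, and $f$ open if $\omega\in\mathcal C(R_f)$. These states are independent.

Suppose that $u=(i,j)$ and the edge $f$ to its right are open. Then $\omega\ge\omega'$ in $(I_i^0\cup I_i^+)\times I_j^0$. In $\omega$, this rectangle is thus crossed horizontally and both of its squares are crossed vertically. So the crossing of $R_f$ is connected to every crossing of the central square. The other three directions are identical. Hence an infinite open path in $\mathbb L$ yields an infinite cluster in $\omega$.

Put $q=p_*^{1/3}$ and require $6\varepsilon_*\le(1-q)^4$. Attach an independent coin of bias $q$ to each half-edge of $\mathbb L$. The open vertices dominate the vertices with at least one successful coin. So the open edges with two open endpoints dominate independent bond percolation with parameters
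$$q^3e^{-S_f}\ge p_*^{1+NS_f},$$
where $N$ is an integer with $p_*^N\le e^{-1}$.

The variable $S_f$ depends only on the column or row of $f$, and distinct columns and rows give independent variables. An integer $s\ge 1$ has $2^{s-1}$ compositions, so
$$\mathbb P(S_f\ge k)\le\sum_{s\ge k}2^{s-1}\varepsilon_*^s\le(2\varepsilon_*)^k .$$
If also $2\varepsilon_*\le\rho_*^N$, then $\mathbb P(NS_f\ge k)\le\rho_*^k$, and (F5) applies. ∎

## 4 Traversal of deleted columns

In this section $a=1$. The main estimate says that each deleted column costs a bounded factor.

**Proposition 4.1.** *Let $p\ge1/2$ and $|I|>|J|=n$, and suppose that $\xi^y$ vanishes on $J$. Then, given the environment, $\mathcal C(I\times J)$ has probability at least*
$$\exp\Big(-C\Big(\frac{|I|}n+\sum_{t\in I}\xi^x_t\Big)\Big).$$

We first show how it is used.

*Proof of the upper bound in Theorem 1.1.* We may assume that $\rho$ is small, by enlarging $C$. In each direction put $h_i=N\sum_{t\in I_i}\xi_t$, where $N$ is a large universal integer. Let $n$ be the largest power of two with $3n\rho\le\varepsilon_*^N$. Lemma 3.1 a) gives $\mathbb P(h_i\ge k)\le\varepsilon_*^k$.

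Take $p=\frac12+\lambda/\tau(n)$, with $\lambda$ given by (F3) for $\eta=\varepsilon_*$. If $i'\le i+1$, the rectangle in (3.1) contains no stretched edge, and (F3) gives (3.1). Otherwise, the sum $\Sigma$ of the $\xi^x_t$ over its base is at least $i'-i-1\ge1$, so its length is at most $9n\Sigma$. Proposition 4.1 then gives (3.1) if $N$ is large.

By Proposition 3.2, $p_c(\rho)\le\frac12+\lambda/\tau(n)$. It remains to note that $\tau(n)\asymp\tau(1/\rho)$. ∎

The proof of Proposition 4.1 uses that the half-plane one-arm exponent is strictly below $1/2$. This is known [DMT]. We include a short proof of the two-scale form that we need.

**Lemma 4.2.** *There is $\gamma'\in(0,1)$ such that $\pi^+(r,R)^2\ge c(r/R)^{1-\gamma'}$ for $1\le r\le R$.*

*Proof.* Take two independent critical configurations $\omega,\omega'$ in the upper half-plane, and let $r\ge10$. Let $U(r,R)$ be the event that the half-annulus has an open crossing in $\omega$ and a dual crossing in $\omega'$. Let $V(r,R)$ be the event that these can be chosen disjoint, with the open one on the left. Both events are increasing in $\omega$ and decreasing in $\omega'$, and both shrink as $R$ grows.

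Conditioning on the leftmost open crossing shows that $V(r,R)$ has the same probability as the two-arm event in (F4). Hence
$$C\pi^+(r,R)^2\ge P(U(r,R))\ge P(V(r,R))\ge cr/R.$$

Let $R=10^Kr$ and $s=10^kr$, with $1\le k\le K-2$. Require $V(r,s)$, $U(10s,R)$ and the following.

1. Each of the half-annuli with radii $(s/2,s)$ and $(10s,20s)$ contains an open half-circuit in $\omega$ and a dual half-circuit in $\omega'$. The rectangle $[0,20s]\times[0,s/2]$ has an open crossing in $\omega$, and its mirror image in the vertical axis has a dual crossing in $\omega'$.
2. In $\omega$, the rectangles $[-4s,-3s]\times[0,5s]$ and $[-4s,2s]\times[4s,5s]$ have dual crossings. In $\omega'$, the rectangles $[6s,7s]\times[0,7s]$, $[0,7s]\times[6s,7s]$ and $[0,s]\times[3s,7s]$ have open crossings.

All rectangles are crossed lengthwise. Item 2 is independent of the other requirements, and Harris's inequality applies to those. So everything holds with probability at least $c(r/s)(10s/R)\ge cr/R$.

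Item 1 glues the arms together, so $U(r,R)$ holds. The two barriers in item 2 intersect. An intersection point lies to the left of every open crossing of $\omega$, and to the right of every dual crossing of $\omega'$, in the half-annulus with radii $(r,10s)$. Thus $V(r,s)$ holds and $V(r,10s)$ fails. The events built for different $k$ are therefore disjoint, and
$$\pi^+(r,10^Kr)^2\ge c(K-2)10^{-K}\qquad\text{for all }r\ge10.$$
Fix $K$ large compared with the constants in (F4), and iterate. ∎

Let $G\subset\mathbb Z$ be finite and non-empty, and put $u=\min G$ and $v=\max G+1$. For $t\in G$, give the horizontal edges between $t$ and $t+1$ the parameter $2^{-1-\xi_t}$. Give all other edges the parameter $1/2$. For an integer $r\ge1$, let $\theta_G(r)$ be the probability of $\mathcal C([u-r,v+r]\times[0,r])$.

**Lemma 4.3.** *For $1\le r\le R$ we have $\theta_G(R)\ge c\,\theta_G(r)$, uniformly in $G$ and $\xi$.*

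*Proof.* If $R\le100r$, use (F1) and Harris's inequality. Otherwise write $\theta=\theta_G(r)$ and $\pi=\pi^+(r,R)$. Let $Y$ be the set of multiples of $10r$ in $[R/3,2R/3]$. For $y\in Y$, let $E_y$ be the intersection of the following events:

- the rectangle $[u-r,v+r]\times[y,y+r]$ is crossed;
- some open vertical crossing of $[v,v+r]\times[y,y+r]$ is connected, within $[v,v+R]\times[0,R]$, to the right side of that square;
- the mirror image of the previous event holds to the left of $u$.

Each $E_y$ implies the event defining $\theta_G(R)$. The usual gluing with half-circuits gives $P(E_y)\ge c\theta\pi^2$. By Lemma 4.2, the variable $X=\sum_y\mathbf 1_{E_y}$ satisfies
$$EX\ge c|Y|\theta\pi^2\ge c\theta.$$

Suppose that $E_y$ and $E_{y'}$ both occur, with $D=|y-y'|>0$. On each side there are then arms from radius $2r$ to $D/3$ around both heights, and an arm from radius $2D$ to $R$ around height $y$. These six arm events and the two short crossings depend on disjoint sets of edges. By (F4) and Lemma 4.2,
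$$P(E_y\cap E_{y'})\le\theta^2\big[\pi^+(2r,D/3)^2\,\pi^+(2D,R)\big]^2\le C\theta^2\pi^4(R/D)^{1-\gamma'}.$$
Summing over pairs gives $EX^2\le EX+C(EX)^2$. Hence $P(X>0)\ge EX/(1+C\,EX)\ge c\theta$. ∎

*Proof of Proposition 4.1.* We may take $p=1/2$. Let $g(G)$ be the largest value of $t'-t-1$ over consecutive points $t<t'$ of $G$, with $g(G)=0$ for a singleton. Write $\xi(G)=\sum_{t\in G}\xi_t$. We claim that, for a small universal $c_1$,
$$\theta_G(R)\ge c_1^{2|G|-1}\,2^{-\xi(G)}\qquad\text{for all }R\ge\max\{1,g(G)\}.\tag{4.1}$$

If $g(G)=0$, opening a straight segment gives $\theta_G(1)\ge2^{-2-|G|-\xi(G)}$, and Lemma 4.3 gives (4.1).

If $g=g(G)\ge1$, split $G$ into $G_1$ and $G_2$ at a largest gap. The rectangles defining $\theta_{G_1}(g)$ and $\theta_{G_2}(g)$ overlap in a square, and neither contains a stretched edge of the other set. A vertical crossing of that square joins their crossings. Thus, for $R\ge g$,
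$$\theta_G(R)\ge c\,\theta_G(g)\ge c\,\theta_{G_1}(g)\,\theta_{G_2}(g).$$
Since $g(G_1),g(G_2)\le g$, induction on $|G|$ proves (4.1).

Now let $G$ consist of the endpoints of $I$, the multiples of $n$ in $I$, and the $t\in I$ with $\xi^x_t>0$. Then $g(G)\le n-1$, and (4.1) with $R=n-1$ gives the proposition. ∎

## 5 Stability under weak line defects

For a constant $\delta_0>0$ chosen below, call $\mathbf p$ *$(\lambda,n)$-regular* if
$$\sum_{e\subset\Lambda_r(z)}\big|p_e-\tfrac12\big|\le\delta_0r^{1+\gamma}+\frac{\lambda r^2}{\tau(n)}\qquad\text{for all }z\text{ and }1\le r\le n.$$
The second term allows a near-critical perturbation. The first allows whole lines whose distance from $1/2$ does not shrink with $n$.

**Lemma 5.1.** *If $\delta_0$ is a small enough universal constant, then every $(\lambda,n)$-regular $\mathbf p$ satisfies*
$$P_{\mathbf p}(A(z;r,R))\le K_\lambda\,\pi_4(r,R)\qquad\text{for all }z\text{ and }1\le r\le R\le n.$$

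*Proof.* Suppose first that $\lambda\le\delta_0$. By (F2), there is $C_1\ge1$ with $\pi_4(2r,R/2)\le C_1\pi_4(r,R)$. We prove the bound with constant $2C_1$, for all regular vectors at once, by induction on $R-r$. It is trivial if $R\le4r$.

Let $A=A(z;r,R)$, and let $D$ be the edge set of the smaller annulus with radii $2r$ and $R/2$. Define $\mathbf p^t$ to be $\frac12+t(p_e-\frac12)$ on $D$ and $p_e$ elsewhere. Every $\mathbf p^t$ with $t\in[0,1]$ is regular, and
$$P_{\mathbf p^0}(A)\le\pi_4(2r,R/2)\le C_1\pi_4(r,R).$$

Let $e\in D$ be pivotal for $A$, let $v$ be an endpoint of $e$, and put $d=|v-z|$. When $e$ is closed, its endpoints lie in distinct clusters of the annulus, and both clusters reach the boundary of the annulus. Otherwise, opening $e$ could not change the number of crossing clusters. So $A(v;1,d/4)$ occurs.

The events $A(z;r,d/2)$ and $A(z;2d,R)$ occur as well, because they contain $A$ and do not depend on $e$. These three events are independent, and the induction hypothesis applies to each. By (F2),
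$$P_{\mathbf p^t}(e\text{ is pivotal for }A)\le C(2C_1)^3\,\pi_4(d)\,\pi_4(r,R).$$
Grouping the edges according to the power of two $s$ with $s\le d<2s$, we get
$$\sum_{e\in D}\big|p_e-\tfrac12\big|\,\pi_4(d)\le C\delta_0\sum_{s\le n}\Big(s^{-\gamma}+\frac{\tau(s)}{\tau(n)}\Big)\le C\delta_0 .$$
Integrating in $t$ gives $P_{\mathbf p}(A)\le\big(C_1+C(2C_1)^3\delta_0\big)\pi_4(r,R)$. This closes the induction if $\delta_0$ is small.

For general $\lambda$, choose $\beta=\beta(\lambda)\in(0,1)$ such that $\lambda\tau(s)\le\delta_0\tau(n)$ for $1\le s\le\beta n$. The first case then applies up to radius $\beta n$, so
$$P_{\mathbf p}(A(z;r,R))\le P_{\mathbf p}(A(z;r,\beta R))\le2C_1\pi_4(r,\beta R)\le K_\lambda\pi_4(r,R).\qquad∎$$

An *$n$-brick* is a $6n\times n$ rectangle $Q$, in either orientation. To avoid pivotal edges near its boundary, we attach three more rectangles to it:

- $Q^+$ is $Q$ prolonged by $n$ at both ends;
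- $Q^-$ is the $8n\times n/2$ rectangle left after removing $n/4$ lines along each long side of $Q^+$;
- $Q^\circ=Q\cap Q^-$.

Put $F(\mathbf p)=P_{\mathbf p}(\mathcal C(Q^+))$. Then
$$P_{\mathbf p}(\mathcal C(Q^-))\le F(\mathbf p)\le P_{\mathbf p}(\mathcal C(Q)).\tag{5.1}$$

**Lemma 5.2.** *Let $\mathbf p$ be $(\lambda,n)$-regular. For every edge $e$ of $Q^\circ$,*
$$|\partial_eF|\le K_\lambda\pi_4(n).$$
*If $e,e'$ are vertical edges of $Q^\circ$ on the same line, with lower endpoints at distance $d\ge1$, then*
$$|\partial_e\partial_{e'}F|\le K_\lambda\,\pi_4(d)\,\pi_4(n).$$

*Proof.* If $e$ is pivotal and $v$ is an endpoint of $e$, then $A(v;1,n/8)$ occurs. So Lemma 5.1 gives the first bound.

The mixed derivative is the expectation of a second difference with values in $\{-1,0,1\}$. If this difference is non-zero, then each of $e,e'$ is pivotal for some state of the other. Let $v,v'$ be the lower endpoints, and put $d'=\min\{d,n/8\}$. Then the independent events $A(v;1,d'/3)$, $A(v';1,d'/3)$ and $A(v;3d,n/8)$ all occur. Apply Lemma 5.1 and (F2), noting that $d\le6n$. ∎

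**Corollary 5.3.** *Let $\mathbf p=\bar{\mathbf p}$ outside the $n$-brick $Q$. Suppose that every vector lying coordinatewise between $\mathbf p$ and $\bar{\mathbf p}$ is $(\lambda,n)$-regular. Then*
$$P_{\mathbf p}(\mathcal C(Q))\ge P_{\bar{\mathbf p}}(\mathcal C(Q^-))-K_\lambda\pi_4(n)\sum_{e\subset Q}|p_e-\bar p_e|.$$

*Proof.* Move $\mathbf p$ linearly to $\bar{\mathbf p}$ on the edges of $Q^\circ$ only. The resulting vector equals $\bar{\mathbf p}$ on $Q^-$. Apply Lemma 5.2 and (5.1). ∎

## 6 Proof of the upper bound in Theorem 1.3

Let $\lambda$ be given by (F3) for $\eta=\varepsilon_*/2$. We choose, in this order, $\delta$ small, $B$ large, $M$ large and $a_0$ small. Put $p=\frac12+Ba\rho$, and let $n$ be the smallest power of two with $(p-\frac12)\tau(n)\ge\lambda$. Then $n\to\infty$ as $a\to0$, uniformly in $\rho$. Also $(p-\frac12)\tau(n)\le C\lambda$, so
$$\kappa:=a\rho\,\tau(n)\le C\lambda/B.$$

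**Light rectangles.** Call a rectangle *light* if each of its two projections is a union of at most two intervals with no heavy subinterval. The edges of a light rectangle satisfy $a\xi_e\le1$. Summing over these edges only,
$$\sum_{e\subset\Lambda_r(z)}a\xi_e\le C(\delta r^{1+\gamma}+a\rho r^2)\qquad\text{for all }z\text{ and }r\ge1.\tag{6.1}$$
Note also that $0\le p-p^{1+a\xi}\le a\xi$. For small $\delta$, we can therefore apply Corollary 5.3 in two ways.

First, take a light $n$-brick and $\bar{\mathbf p}\equiv p$. The vectors involved are $(C\lambda,n)$-regular. For $B$ large and $a$ small, the brick is crossed with probability at least
$$1-\varepsilon_*/2-K_\lambda(n^{-\gamma}+\kappa)\ge1-\varepsilon_*.\tag{6.2}$$

Second, take a light $m$-brick with $m\le n$. Lower its parameters to $2^{-1-a\xi_e}$, and take $\bar{\mathbf p}\equiv\frac12$. For $B$ large, the vectors involved are $(1,m)$-regular. The brick is thus crossed with probability at least
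$$c_0-C(\delta+\kappa)\ge c_0/2.\tag{6.3}$$

Now let $[u,v]\times J$ be light, with $v-u\le3n$, $|J|=n$ and $y=\min J$. We claim that
$$(u,y)\text{ is connected to }(v,y)\text{ in }[u,v]\times J\text{ with probability at least }n^{-C}.\tag{6.4}$$
If $v-u<96$, open the straight segment. Otherwise let $m_0$ be the largest power of two with $6m_0\le\min\{v-u,n\}$. At each of the two lower corners, cross the horizontal and the vertical $m$-brick placed in that corner, for $m=16,32,\dots,m_0$. A bounded number of $m_0$-bricks links the two families. A bounded number of edges, each open with probability at least $1/4$, attaches them to the corners. Harris's inequality and (6.3) give (6.4).

**Labels.** Scan each block $I_l$ from left to right. Mark $t$ if there is a heavy interval in $I_l$ that ends at $t$ and starts after all earlier marks. Let $k_l$ be the number of marks. A subinterval of $I_l$ without marks is not heavy, and $I_l$ contains $k_l$ disjoint heavy intervals. For a large universal $C_2$, put
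$$T_l=\sum_{t\in I_l}a\xi_t\mathbf 1\{a\xi_t>1\},\qquad h_l=\big\lceil C_2k_l\log n+T_l\big\rceil .$$
Do this in both directions. Then $h_l=0$ exactly when $I_l$ has no heavy subinterval.

We check (3.1). For $i'=i+1$ it is (6.2). The case $i'=i$ follows by setting $\xi^x=0$ on $I_{i+1}$.

For $i'>i+1$, put $k=\sum_{l=i}^{i'}k_l\ge i'-i-1$. Cut $I_i\cup\dots\cup I_{i'}$ into marked singletons and maximal unmarked subintervals of blocks. There are at most $5k$ parts. Cross each unmarked part using (6.4). Join consecutive parts by the edge at height $\min J$ between them. If its left endpoint is $t$, this edge is open with probability at least
$$2^{-1-a\xi_t}\ge\tfrac14\exp\big(-a\xi_t\mathbf 1\{a\xi_t>1\}\big).$$
The product of these bounds is at least $\exp(-\sum_l h_l)$ if $C_2$ is large.

**Tails of the labels.** By Lemma 3.1 b), for small $a$ and every $j\ge 1$,
$$\mathbb P(k_l\ge j)\le(9n^2n^{-M})^j\le n^{-Mj/2}.$$
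For small $a$ we also have $e^{Ma}\le\rho^{-1/2}$ and $\rho^{1/(2a)}\le n^{-M}$. Hence
$$\mathbb Ee^{MT_l}\le\Big(1+\sum_{j>1/a}\rho^{j/2}\Big)^{3n}\le(1+4n^{-M})^{3n}\le2 .$$
If $h_l\ge s\ge1$, then $C_2k_l\log n\ge s/4$ or $T_l\ge s/4$. Thus, for $M$ large,
$$\mathbb P(h_l\ge s)\le e^{-Ms/(8C_2)}+2e^{-Ms/4}\le\varepsilon_*^s .$$
Proposition 3.2 now gives $p_c(\rho,a)\le\frac12+Ba\rho$. ∎

## 7 Absence of percolation

We may take $a_0\le1$, so that $p_c(\rho)\ge p_c(\rho,a_0)$. It therefore remains to prove the lower bound in Theorem 1.3. We begin with a local modification in the manner of Aizenman and Grimmett [AG].

**Lemma 7.1.** *Let $Q$ be a rectangle with both sides at least $4$. Let $f(s,t)$ be the probability of $\mathcal C(Q)$ when horizontal edges have parameter $s$ and vertical edges have parameter $t$. Then, for $0\le\mu\le1/4$,*
$$f(\tfrac12,\tfrac12+\mu)\ge f(\tfrac12+c\mu,\tfrac12+c\mu).$$

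*Proof.* It suffices to show that $\partial_sf\le C\partial_tf$ on $[\frac14,\frac34]^2$, and to integrate along a segment. By Russo's formula, it is enough to turn a pivotal horizontal edge into a nearby pivotal vertical edge, changing only edges within bounded distance.

Let $e$ be a pivotal horizontal edge, and close it. We can write $e=uv$ and choose a face $uvv'u'$ of $Q$ so that neither $v$ nor $v'$ lies on a short side. Name the short sides $L,L'$ so that $u\leftrightarrow L$ and $v\leftrightarrow L'$.

If $v'\leftrightarrow L$, then $vv'$ is pivotal. Otherwise take an open path from $v$ to $L'$, and let $g$ be the edge by which it leaves $\{v,v'\}$ for the last time. Close all other edges at $v$ and $v'$. This does not affect the vertices connected to $L$. There are three cases.

- If $g$ is incident to $v'$, open $e$. Then $vv'$ is pivotal.
- If $g$ is incident to $v$ and $u'\leftrightarrow L'$, then $uu'$ is pivotal.
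- In the remaining case, open $uu'$ and $u'v'$. Then $vv'$ is pivotal. ∎

*Proof of the lower bound in Theorem 1.3.* Put
$$w_t=\frac a5\mathbf 1\{\xi^x_t\ge1\},\qquad\mu=\mathbb Ew_t=\frac{a\rho}5,\qquad p=\frac12+\kappa\mu ,$$
where $\kappa\le1$. Then $p\le 3/5$ and $p-p^{1+a}\ge a/5$. Identify the dual lattice with $\mathbb Z^2$. The dual configuration dominates $P_{\mathbf q}$, where $q_e=1-p+w_t$ on the vertical edges of the line $\{x=t\}$ and $q_e=1-p$ on horizontal edges.

We choose, in this order, $\eta$ small, $\lambda$ large, $\kappa$ small and $a_0$ small. Let $n$ be the smallest power of two with $\mu\tau(n)\ge\lambda$, so that $\mu\tau(n)\le C\lambda$. Let $\bar{\mathbf q}$ equal $\frac12$ on horizontal edges and $\frac12+\mu$ on vertical edges. By Lemma 7.1 and (F3), we can choose $\lambda$ so that $P_{\bar{\mathbf q}}(\mathcal C(Q^-))\ge1-\eta$ for every $n$-brick $Q$.

**Step 1: replacing the columns by their mean.** We show that every $n$-brick $Q$ satisfies
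$$\mathbb E\,P_{\mathbf q}(\mathcal C(Q))\ge1-3\eta.\tag{7.1}$$
For $\mathbf s=(s_t)$, let $\Phi(\mathbf s)$ be the value of $F$ at the vector equal to

- $1-p+s_t$ on the vertical edges of $Q^\circ$ in the line $\{x=t\}$;
- $1-p$ on all other edges of $Q$;
- $\bar{\mathbf q}$ outside $Q$.

By (5.1) and monotonicity, $P_{\mathbf q}(\mathcal C(Q))\ge\Phi(\mathbf w)$. At $\mathbf s\equiv\mu$, raising the parameters in $Q^\circ$ by $\kappa\mu$ produces a vector equal to $\bar{\mathbf q}$ on $Q^-$. So, for small $\kappa$, Lemma 5.2 gives
$$\Phi(\mu,\dots,\mu)\ge1-\eta-K_\lambda\kappa\ge1-2\eta .$$

Now replace the variables $w_t$ by $\mu$ one at a time. There are at most $6n$ steps. At step $t$, let $g(s)$ be $\Phi$ as a function of its coordinate $s=s_t\in[0,a/5]$, with the other coordinates at their current values.

Let $\mathcal E_t$ be the event that no interval avoiding $t$ in the horizontal projection of $Q$ is heavy, for a small universal $\delta$. The pair $(g,\mathcal E_t)$ is independent of $w_t$. By Lemma 3.1 b) with $M=4$, we have $\mathbb P(\mathcal E_t^c)\le Cn^{-2}$.

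On $\mathcal E_t$, and for all $s\in[0,a/5]$, the sum in the definition of regularity is at most $C\big((\delta+a)r^{1+\gamma}+\mu r^2\big)$. So the vector defining $g(s)$ is $(C\lambda,n)$-regular. Since $F$ is affine in each edge parameter, Lemma 5.2 and (F2) give
$$|g''(s)|\le K_\lambda\,n\pi_4(n)\sum_{d\ge1}\pi_4(d)\le K_\lambda\,n\pi_4(n).$$
Expand $g(w_t)$ around $\mu$. The first-order term has mean zero, and $\operatorname{Var}(w_t)\le a\mu$. Summing over the steps,
$$|\mathbb E\Phi(\mathbf w)-\Phi(\mu,\dots,\mu)|\le K_\lambda\,a\mu\,\tau(n)+C/n\le K_\lambda a+C/n .$$
This is at most $\eta$ for small $a$, which proves (7.1).

**Step 2: the dual model percolates.** In every environment, $q_e\ge\frac12-\kappa\mu$. Apply Corollary 5.3 to this constant parameter, with $\bar{\mathbf p}\equiv\frac12$. If $\kappa$ is small, every $n$-brick is crossed with $P_{\mathbf q}$-probability at least $c_0/2$. Gluing bricks, we find a universal integer $N$ such that, for every $b\ge1$, each $3(b+2)n\times n$ rectangle is crossed with probability at least $e^{-Nb}$.

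Call $i$ *faulty* if one of the four bricks
$$(I_i\cup I_{i+1})\times[0,n),\qquad I_i^*\times[0,6n)\quad(*\in\{-,0,+\})$$
is crossed with $P_{\mathbf q}$-probability less than $1-\varepsilon_*$. By (7.1) and Markov's inequality, $i$ is faulty with probability at most $12\eta/\varepsilon_*$. These events are $1$-dependent. By [LSS], if $\eta$ is a small enough universal constant, the faulty indices can be coupled to lie in an i.i.d. set of density $\varepsilon_*^N$.

Put $h^x_i=N$ on this set and $h^x_i=0$ elsewhere, and put $h^y\equiv0$. Since $\mathbf q$ is invariant under vertical shifts, the hypotheses of Proposition 3.2 hold. So there is an infinite dual cluster with positive probability.

**Step 3: no coexistence.** Consider the annealed law of the model stretched in both directions. It is invariant under translations and quarter turns, it is ergodic under the diagonal shift, and it has finite energy. It is positively associated, because the configuration is a monotone function of independent variables.

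By Step 2 and ergodicity, an infinite dual cluster exists almost surely. By [BK], there is at most one infinite cluster of each type. Zhang's argument [G, Section 11.3] shows that a positively associated law with these symmetries cannot have both a unique infinite open cluster and a unique infinite dual cluster. So there is no infinite open cluster, and $p_c(\rho,a)\ge\frac12+\kappa a\rho/5$. ∎

## 8 Open problems

We expect that $p_c(\rho)-1/2\asymp\rho$ also for $a=1$. The induction in Lemma 5.1 needs each line to be a small perturbation, and we do not know how to remove this condition even for one line. Delete a single column through the middle of a large square at $p=1/2$. Proposition 4.1 shows that the horizontal crossing probability stays bounded below. Does it converge to $1/2$?

Averaging the edge parameters suggests the finer statement
$$p_c(\rho,a)-\frac12\sim\frac{\log2}2\cdot\frac{a\rho}{1-\rho}\qquad\text{as }a\to0,$$
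uniformly in $\rho\le1/2$. A proof along our lines would need the replacement in Section 7 to hold simultaneously for all typical row environments.

## References

[AG] M. Aizenman, G. Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. *J. Stat. Phys.* 63 (1991).

[BK] R. Burton, M. Keane. Density and uniqueness in percolation. *Comm. Math. Phys.* 121 (1989).

[BSSS] E. Borel, M. Sá, R. Sanchis, R. W. C. Silva. Near-critical percolation with sparse reinforcements. arXiv:2608.17073.

[DHKS] H. Duminil-Copin, M. Hilário, G. Kozma, V. Sidoravicius. Brochette percolation. *Israel J. Math.* 225 (2018).

[DMT] H. Duminil-Copin, I. Manolescu, V. Tassion. Planar random-cluster model: fractal properties of the critical phase. *Probab. Theory Related Fields* 181 (2021).

[G] G. Grimmett. *Percolation*, 2nd edition. Springer, 1999.

[GPS] C. Garban, G. Pete, O. Schramm. The scaling limits of near-critical and dynamical percolation. *J. Eur. Math. Soc.* 20 (2018).

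[H] C. Hoffman. Phase transition in dependent percolation. *Comm. Math. Phys.* 254 (2005).

[HSST] M. Hilário, M. Sá, R. Sanchis, A. Teixeira. A new proof for percolation phase transition on stretched lattices. arXiv:2311.14644.

[JMP] J. Jonasson, E. Mossel, Y. Peres. Percolation in a dependent random environment. *Random Structures Algorithms* 16 (2000).

[K] H. Kesten. Scaling relations for 2D-percolation. *Comm. Math. Phys.* 109 (1987).

[LSS] T. Liggett, R. Schonmann, A. Stacey. Domination by product measures. *Ann. Probab.* 25 (1997).

[LSV] B. N. B. de Lima, V. Sidoravicius, M. E. Vares. Dependent percolation on $\mathbb Z^2$. *Braz. J. Probab. Stat.* 37 (2023).

[N] P. Nolin. Near-critical percolation in two dimensions. *Electron. J. Probab.* 13 (2008).

[O] OpenAI. Conformal limits of critical square-lattice random-cluster interfaces. Preprint, 2026, github.com/openai/math.

[SS] O. Schramm, S. Smirnov. On the scaling limits of planar percolation, with an appendix by C. Garban. *Ann. Probab.* 39 (2011).

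[SW] S. Smirnov, W. Werner. Critical exponents for two-dimensional percolation. *Math. Res. Lett.* 8 (2001).
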